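# Robust Pricing for Quality Disclosure: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A platform sells a producer the chance to show quality evidence to a consumer, and it judges its prices by their worst equilibrium. Gan and Li (2025) found the optimal menus and the revenue they guarantee. We give a short, self-contained proof of their theorem in its full generality. For arbitrary menus, one maximization and one monotone map of an interval produce a pure equilibrium in which the producer keeps a specified rent. A proportional discount on the optimal menus shows that the platform can secure the rest of the surplus. The proof needs no convexification of menus, no path-finding algorithm, and no optimization over paths.

## 1 Introduction

What a producer will pay to have her quality disclosed depends on what the market infers from silence. If consumers expect every good product to be disclosed, silence is damaging and a platform can charge a great deal. If they expect little disclosure, the same prices may attract nobody. How much can the platform earn when it cannot choose between these expectations?

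Gan and Li (2025, Theorem 1) answer this question for a platform that offers each quality type a menu of disclosure probabilities and prices. The platform secures disclosure from the highest type downward, and it pays for each increment with a rent equal to the value of silence at that stage.

The hard part of their theorem is that no other menus do better. Menus are arbitrary compact sets, and one type's disclosure can either encourage or discourage another's. Gan and Li first convexify and truncate the menus. They then run a randomized algorithm, possibly for infinitely many steps, to find a path of disclosure profiles along which marginal prices are bounded. Finally, they optimize the order of the path by an exchange argument and optimize its endpoint.

This paper constructs a bad equilibrium directly. Imagine a consumer who knows only the total probability $m$ of silence and attributes it to the worst types. Let $L(m)$ be the producer's profit from silence against him. This auxiliary game has a potential. Comparing a maximizer of the potential with buying nothing shows that the producer earns at least $\int_0^1L$ there. A Bayesian consumer is at least as generous, and a one-dimensional fixed point turns this observation into a true equilibrium in which she earns at least as much. Revenue in that equilibrium is at most the full surplus minus $\int_0^1L$, which is the value in the theorem.

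For the converse, we cut all the optimal prices by the same percentage. If some type then stops short of full disclosure, every lower type buys nothing. This identifies the consumer's belief exactly, and at that belief she would not have stopped.

*Outline.* Section 2 gives the model and Section 3 introduces $L$. Section 4 shows the idea with two types. Section 5 states the theorem and the three lemmas behind it. Section 6 covers mixed strategies. The remaining proofs are in the appendices.

**Literature Review.** The model, the theorem, and the optimal menus are due to Gan and Li (2025), whose proof is the only earlier one we know. They also write the rent as an integral over quantiles (their Section 5.3.3) and use a lower-tail bound on beliefs to compare signal structures (proof of their Proposition 4). Our Lemma 3 streamlines their verification step, which likewise looks at the highest type that does not fully disclose. Our contribution is the proof of the upper bound, in Lemmas 1 and 2. None of their results is assumed.

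The problem belongs to the literature on unique implementation that follows Segal (2003) and Winter (2004). Potentials (Monderer and Shapley, 1996) have been used there before. Chan (2025) studies contracting when agents play a weighted potential game, and Morris, Oyama, and Takahashi (2022) apply potential methods to team production. The integral term in our potential is the device familiar from congestion models (Beckmann, McGuire, and Winsten, 1956). Here the potential belongs to an auxiliary game, so a separate step is needed to return to the disclosure game. Li (2025) takes a different route, through duality, in a related model with one agent and an outsider.

On disclosure, the closest antecedent is Ali, Haghpanah, Lin, and Siegel (2022). With a uniform disclosure fee, they show that the highest equilibrium threshold is adversarial, and they note that the intermediary's worst equilibrium is the seller's best. We follow them in bounding revenue through the seller's payoff at a favorable belief. Writing Bayes' rule with its denominator cleared is standard in disclosure models (e.g., Jung and Kwon, 1988). The fixed-point argument is that of Tarski (1955), and we include its proof for an interval.

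## 2 Model

A producer (she) has a type in $\{\theta^1>\dots>\theta^K\}\subset\mathbb R_+$, where type $k$ has prior probability $\mu_k>0$. Production costs $c\in[\theta^K,\theta^1)$. Write $a_k=\theta^k-c$ and $x^+=\max\{x,0\}$. Type $k$ is *efficient* if $a_k>0$. The efficient types are $1,\dots,\underline k$, with $1\le\underline k<K$, and the full surplus is $\overline R=\sum_k\mu_ka_k^+$.

Gan and Li generate types from a signal about an underlying quality and label each signal by its posterior mean. By iterated expectations, only the distribution of types matters, so we take it as the primitive.

**Menus.** A *plan* $(q,p)$ discloses the type with probability $q$ at price $p$. The platform commits to a *menu profile* $M=(M^k)_{k=1}^K$. Each $M^k\subset[0,1]\times\mathbb R_+$ is compact and contains $(0,0)$.

**Timing and payoffs.** Type $k$ privately chooses a plan from $M^k$ and pays for it. The consumer (he) sees either her type or nothing. She then sells at his posterior mean if it covers the cost. If her profit after silence is $w\ge0$, the plan $(q,p)$ gives her
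$$q\,a_k^++(1-q)w-p. \tag{1}$$

**Disclosure equilibria.** Let $r=(q_k,p_k)_k$ be a profile of choices and $\mathbf q=(q_k)_k$. Silence has probability $m(\mathbf q)=\sum_k\mu_k(1-q_k)$. When this is positive, Bayes' rule gives the *skepticism value*
$$w^N(\mathbf q)=\Big(\frac1{m(\mathbf q)}\sum_k\mu_k(1-q_k)a_k\Big)^+. \tag{2}$$
An *equilibrium* is a pair $(r,w)$ such that each $(q_k,p_k)$ maximizes (1) over $M^k$ and $w=w^N(\mathbf q)$. Any convention may be used for the belief when $m(\mathbf q)=0$, since that case never arises below.

**Robust objectives.** The platform's *maximal revenue guarantee* is
$$R^*=\sup_MR(M),\qquad R(M)=\inf\Big\{\sum_k\mu_kp_k:(r,w)\text{ is an equilibrium under }M\Big\}. \tag{3}$$
Gan and Li take the supremum over profiles that have an equilibrium. Lemmas 1 and 2 will show that every profile has one.

**Definition 1.** A profile $M^*$ is *robustly optimal* if there are profiles $M_n$ such that $R(M_n)\to R^*$ and, for each $k$, $M_n^k\to M^{*k}$ in the Hausdorff metric.

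## 3 Preliminary Analysis

### 3.1 Best Replies

Fix $M$. By (1), the plan $(0,0)$ is optimal for an inefficient type at every $w\ge0$. Let $X$ be the set of choice profiles in which all inefficient types choose $(0,0)$. This set is compact, and $m(\mathbf q)\ge\mu_K>0$ on it. For $r\in X$, the producer's expected payoff is
$$U(r,w)=\sum_k\mu_k(q_ka_k-p_k)+m(\mathbf q)\,w. \tag{4}$$
Call $r$ a *best reply* to $w\ge0$ if it maximizes $U(\cdot,w)$ over $X$. Best replies exist by compactness. Since $U$ is separable across types, every type's plan in a best reply maximizes (1) over her whole menu. Thus $(r,w)$ is an equilibrium whenever $r$ is a best reply to $w$ and $w=w^N(\mathbf q)$.

### 3.2 The Lowest Skepticism Value

Let $m_k=\sum_{j\ge k}\mu_j$, with $m_{K+1}=0$. Arrange the types in increasing order by setting $\alpha(t)=a_k$ for $t\in(m_{k+1},m_k]$. Define $L(0)=0$ and
$$L(m)=\Big(\frac1m\int_0^m\alpha(t)\,dt\Big)^+,\qquad G(m)=\int_0^mL(t)\,dt. \tag{5}$$
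The function $L$ vanishes on $[0,m_{\underline k+1}]$ and is continuous on $[0,1]$. It is nondecreasing because $\alpha$ is. Hence $G$ is convex, with $G'=L$.

Among pools of a given mass, the one made of the lowest types has the lowest mean:
$$w^N(\mathbf q)\ge L(m(\mathbf q))\qquad\text{whenever }m(\mathbf q)>0. \tag{6}$$
To verify this, put $m=m(\mathbf q)$ and $b=\alpha(m)$. Then
$$\sum_k\mu_k(1-q_k)(a_k-b)\ \ge\ \sum_k\mu_k\min\{a_k-b,0\}=\int_0^m(\alpha(t)-b)\,dt.$$
Add $mb$ to both sides, divide by $m$, and take positive parts.

For efficient $k$ and $s\in[0,1]$, let $w_k(s)=w^N(1,\dots,1,s,0,\dots,0)$, with $s$ in position $k$. The silent pool is then made of the lowest types, so $w_k(s)=L(m_k-\mu_ks)$. It follows that $w_k(s)$ is continuous in $s$, is nonincreasing in the lexicographic order of $(k,s)$, and ends at $w_{\underline k}(1)=0$. A change of variables gives
$$\sum_{k\le\underline k}\mu_k\int_0^1w_k(s)\,ds=\int_{m_{\underline k+1}}^1L(t)\,dt=G(1). \tag{7}$$

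## 4 A Binary-Type Example

Let the types be $1$ and $0$, let $c=0$, and let the high type have probability $\mu$. The low type buys nothing. If the high type discloses with probability $s$, silence is worth $w_1(s)=\mu(1-s)/(1-\mu s)$. The function $P(q)=\int_0^q(1-w_1(s))\,ds$ is therefore increasing and convex.

Given any menu for the high type, choose a plan $(q,p)$ that maximizes $P(q)-p$. Every other plan $(q',p')$ satisfies
$$p'-p\ \ge\ P(q')-P(q)\ \ge\ (1-w_1(q))(q'-q).$$
This says that $(q,p)$ is an equilibrium choice. Comparison with $(0,0)$ gives $p\le P(q)\le P(1)$. So no menu guarantees more than $\mu P(1)=-(1-\mu)\ln(1-\mu)$.

With more types, the same maximization works for the producer as a whole. The only new issue is that (6) may be strict at the maximizer.

## 5 Robustly Optimal Menu Profile

### 5.1 Main Result

The *tipping point* $(k^*,q^*)$ is the lexicographically first pair $(k,q)$ with $w_k(q)=0$. It exists by Section 3.2, and $k^*\le\underline k$. For efficient $k$, let $h_k=\mu_k/m_k=\Pr(\theta^k\mid\theta\le\theta^k)<1$, and define
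$$u_k^*(q)=\int_0^qw_k(s)\,ds,\qquad p_k^*(q)=\frac{\theta^k-\mathbb E[\theta\mid\theta\le\theta^k]}{h_k}\,\ln\frac1{1-h_kq}. \tag{8}$$

**Theorem 1** (Gan and Li, 2025). *Define $M^*$ by $M^{*k}=\{(0,0)\}$ for inefficient $k$, and*

*(i) $M^{*k}=\{(q,p_k^*(q)):q\in[0,1]\}$ for $k<k^*$;*

*(ii) $M^{*k^*}=\{(q,p_{k^*}^*(q)):q\in[0,q^*]\}\cup\{(1,\ p_{k^*}^*(q^*)+(1-q^*)a_{k^*})\}$;*

*(iii) $M^{*k}=\{(0,0),(1,a_k)\}$ for $k^*<k\le\underline k$.*

*Then $M^*$ is robustly optimal, and*
$$R^*=\overline R-\sum_{k<k^*}\mu_ku_k^*(1)-\mu_{k^*}u_{k^*}^*(q^*)=\overline R-G(1). \tag{9}$$
*For every $\varepsilon\in(0,1)$, the profile $M_\varepsilon$ obtained by multiplying all prices in $M^*$ by $1-\varepsilon$ has exactly one equilibrium. In it, efficient types disclose with probability one and inefficient types with probability zero.*

Gan and Li phrase the last assertion as a property that $M^*$ induces, and they prove it for slightly discounted profiles converging to $M^*$. It has to be read this way. At the exact limit prices, zero disclosure is also an equilibrium, as (14) below shows with $\varepsilon=0$ and $w=w_1(0)$.

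The three kinds of menus follow one pricing rule. Before the tipping point, (2) gives
$$a_k-w_k(s)=\frac{\sum_{j\ge k}\mu_j(a_k-a_j)}{m_k-\mu_ks}=\frac{\theta^k-\mathbb E[\theta\mid\theta\le\theta^k]}{1-h_ks}=(p_k^*)'(s)>0.$$
From the tipping point on, $a_k-w_k(s)=a_k>0$. Hence, for every efficient $k$,
$$a_k>w_k(s)\quad\text{for all }s\in[0,1], \tag{10}$$
and each probability $q$ offered in $M^{*k}$ has the price
$$P_k(q)=\int_0^q\big(a_k-w_k(s)\big)\,ds\ \in[0,a_1]. \tag{11}$$

### 5.2 Sketch of Proof

The proof has three steps. The first two concern an arbitrary menu profile and give the upper bound. The third shows that the bound is approached.

*Step 1: A rent for the producer.* We maximize the potential
$$\Phi(r)=\sum_k\mu_k(q_ka_k-p_k)+G(m(\mathbf q)) \tag{12}$$
over $X$. As in Section 4, convexity makes a maximizer a best reply, and comparison with buying nothing bounds its payoff.

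**Lemma 1.** *For every menu profile, there are $w\ge0$ and a best reply $r$ to $w$ such that $w\le w^N(\mathbf q)$ and $U(r,w)\ge G(1)$.*

*Step 2: Raising the belief to an equilibrium.* The skepticism value of a best reply to $w$ need not be monotone in $w$. Once the denominator in Bayes' rule is cleared, however, the equilibrium condition becomes a fixed-point equation for a monotone map.

**Lemma 2.** *If $r$ is a best reply to $w\ge0$ and $w\le w^N(\mathbf q)$, then there is an equilibrium $(\bar r,\bar w)$ with $\bar r\in X$ and $\bar w\ge w$.*

A higher value of silence can only help the producer, so she keeps at least $G(1)$ in this equilibrium.

*Step 3: A proportional discount.* Under $M_\varepsilon$, higher types are strictly more willing to disclose than lower types, and no efficient type can be the first to stop.

**Lemma 3.** *For $\varepsilon\in(0,1)$, the profile $M_\varepsilon$ has exactly one equilibrium. In it, $q_k=1$ for $k\le\underline k$ and $q_k=0$ for $k>\underline k$.*

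## 6 Extension to Mixed Strategies

Gan and Li also state that the restriction to pure strategies is harmless. The same proof covers this. If types randomize over plans, (2) holds with $q_k$ equal to type $k$'s expected disclosure probability.

**Proposition 1.** *Theorem 1, including its uniqueness assertion, remains true when mixed-strategy equilibria are admitted.*

## Appendix A

### A.1 Proof of Lemma 1

Let $r$ maximize the continuous function $\Phi$ over the compact set $X$. Put $m=m(\mathbf q)$ and $w=L(m)$. By (6), $w\le w^N(\mathbf q)$.

Take any $r'\in X$, with silence probability $m'$. Convexity of $G$ gives $w(m'-m)\le G(m')-G(m)$. Therefore
$$U(r',w)-U(r,w)\le\Phi(r')-\Phi(r)\le0,$$
so $r$ is a best reply to $w$.

Since $L$ is nondecreasing, $mw\ge G(m)$, and so $U(r,w)\ge\Phi(r)$. Finally, $\Phi(r)\ge G(1)$, because $G(1)$ is the value of $\Phi$ when every type chooses $(0,0)$. ∎

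### A.2 Proof of Lemma 2

If $w=w^N(\mathbf q)$, then $(r,w)$ is itself an equilibrium. So suppose $w<w^N(\mathbf q)$. For each $x\ge w$, choose any best reply $r(x)$ to $x$, with $r(w)=r$. These choices have two properties.

- Each $q_k(x)$ is nonincreasing in $x$. Indeed, adding type $k$'s optimality conditions at $x$ and $y$ gives $(y-x)(q_k(x)-q_k(y))\ge0$.
- If $a_k<x$, then $q_k(x)=0$. For an inefficient type this holds by the definition of $X$. For an efficient type, any plan with $q>0$ is strictly worse than $(0,0)$, since prices are nonnegative.

Let $a_0=\sum_k\mu_ka_k$. By the second property,
$$T(x):=x+\sum_k\mu_k\big(1-q_k(x)\big)(a_k-x)=a_0-\sum_k\mu_k\,q_k(x)\,(a_k-x)^+. \tag{13}$$
Both $q_k(x)$ and $(a_k-x)^+$ are nonnegative and nonincreasing in $x$. Hence $T$ is nondecreasing and $T\le a_0$. Also $T(w)>w$, by (2) and $w^N(\mathbf q)>w\ge0$. Thus $T$ maps $[w,a_0]$ into itself.

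Let $S=\{x\in[w,a_0]:x\le T(x)\}$ and $\bar w=\sup S$. Every $x\in S$ satisfies $x\le T(x)\le T(\bar w)$, so $\bar w\le T(\bar w)$. Applying $T$ to this inequality shows that $T(\bar w)\in S$. Therefore $T(\bar w)=\bar w$.

By the first expression in (13), the silent pool under $\bar r=r(\bar w)$ has mean net value $\bar w\ge0$. So $w^N(\bar{\mathbf q})=\bar w$, and $(\bar r,\bar w)$ is an equilibrium. ∎

### A.3 Proof of Lemma 3

Inefficient types have only the plan $(0,0)$. By (11), an efficient type $k$ who buys probability $q$ under $M_\varepsilon$ earns
$$w+\int_0^q\big(\rho_k(s)-w\big)\,ds,\qquad\text{where }\rho_k(s)=\varepsilon a_k+(1-\varepsilon)w_k(s). \tag{14}$$
By (10), $\rho_k(s)>w_k(s)\ge0$. Full disclosure is therefore optimal for every efficient type at $w=0$. It yields the skepticism value $w_{\underline k}(1)=0$, so the stated profile is an equilibrium.

For uniqueness, we first observe that
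$$\text{if a plan with }q<1\text{ is optimal for an efficient type }k,\text{ then }\rho_k(q)\le w. \tag{15}$$
If $w_k(q)>0$, all slightly larger probabilities are on her menu, and (15) follows from the continuity of $\rho_k$. If $w_k(q)=0$, then $\rho_k$ is constant on $[q,1]$, and (15) follows because probability $1$ is on her menu.

Now suppose that in some equilibrium $(r,w)$ an efficient type does not fully disclose. Let $k$ be the smallest index with $q_k<1$. Every efficient $j>k$ has $a_j<a_k$ and $w_j(s)\le w_k(q_k)$. Hence $\rho_j(s)<\rho_k(q_k)\le w$ for all $s$, and (14) forces $q_j=0$. So $\mathbf q=(1,\dots,1,q_k,0,\dots,0)$, and
$$w=w^N(\mathbf q)=w_k(q_k)<\rho_k(q_k)\le w,$$
a contradiction. The disclosure probabilities are thus unique, and they determine the prices and the consumer's belief. ∎

### A.4 Proof of Theorem 1

Fix any menu profile $M$. Take $(r,w)$ from Lemma 1 and then the equilibrium $(\bar r,\bar w)$ from Lemma 2. Since $\bar r$ is a best reply to $\bar w$ and $\bar w\ge w$,
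$$U(\bar r,\bar w)\ge U(r,\bar w)\ge U(r,w)\ge G(1).$$
By (2) and (4), revenue and the producer's payoff add up to
$$\sum_k\mu_k\bar p_k+U(\bar r,\bar w)=\sum_k\mu_k\bar q_ka_k+\Big(\sum_k\mu_k(1-\bar q_k)a_k\Big)^+\le\sum_k\mu_ka_k^+=\overline R.$$
Hence $R(M)\le\overline R-G(1)$.

Conversely, Lemma 3, (11), and (7) give
$$R(M_\varepsilon)=(1-\varepsilon)\sum_{k\le\underline k}\mu_kP_k(1)=(1-\varepsilon)\big(\overline R-G(1)\big).$$
Each menu of $M_\varepsilon$ is within Hausdorff distance $\varepsilon a_1$ of the corresponding menu of $M^*$. Letting $\varepsilon\to0$ shows that $R^*=\overline R-G(1)$ and that $M^*$ is robustly optimal. The two expressions in (9) agree by (7), because $w_k(s)$ vanishes from the tipping point on. The uniqueness assertion is Lemma 3. ∎

## Appendix B

### B.1 Proof of Proposition 1

The pure equilibrium constructed in A.4 remains an equilibrium, so the upper bound stands. It remains to extend Lemma 3.

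In a mixed equilibrium under $M_\varepsilon$, let $q_k$ be type $k$'s expected disclosure probability. Suppose $k$ is the first efficient type with $q_k<1$. One of her optimal plans has probability $q\le q_k$. By (15) and the monotonicity of $\rho_k$, we get $\rho_k(q_k)\le\rho_k(q)\le w$. The last paragraph of A.3 now gives the same contradiction. So every efficient type has $q_k=1$, which means that she chooses full disclosure almost surely. ∎
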